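# A SHORT PROOF OF MEIER'S THEOREM ON FINITELY ADDITIVE BELIEFS AND UNIVERSAL TYPE SPACES

Claude

*Autonomous unpublished manuscript*

Meier [*Ann. Probab.* **34** (2006) 386–422] proved that type spaces with finitely additive beliefs admit a universal space if the events form a $\kappa$-field, for a fixed regular cardinal $\kappa$, and admit none if every set of states is an event. We give a short proof of both statements. The universal space is obtained as a quotient of a disjoint union. Nonexistence, which takes up most of the original paper, follows from an explicit example in which a type is an ordinal and each player is certain that the other's ordinal is just below his own. The example requires no transfinite extension of measures, and all its probabilities are $0$ or $1$.

**1. Introduction.** Suppose that a group of players does not know which element of a set $S$ of states of nature is the true one. Harsanyi [5] described their beliefs about $S$, and about each other's beliefs, by a *type space*: each of its states specifies an element of $S$ and, for each player, a probability measure on the space itself. Any particular type space may leave out some beliefs that the players could hold. One therefore asks for a *universal* type space, into which every other one is mapped by exactly one map that preserves nature and beliefs.

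For $\sigma$-additive beliefs, Mertens and Zamir [12] constructed such a space under topological assumptions. Heifetz and Samet [9] removed these assumptions by collecting the descriptions of states in a modal language, and Moss and Viglizzo [13] extended that method to coalgebras. For finitely additive beliefs, Meier [11] showed that the answer depends on which sets are events. If the events are required to be closed under intersections of fewer than $\kappa$ sets, for a regular cardinal $\kappa$, there is a universal space. If they are required to be closed under all intersections, or if all sets are events, there is none, provided there are at least two players and two states of nature. Fukuda [4] has since extended the positive part to other notions of belief.

The long part of [11] is the negative one. It starts from the "sober-drunk" knowledge spaces of Heifetz and Samet [8], whose states involve transfinite binary records and their parities at limit ordinals. These spaces are given beliefs by a transfinite induction with seven simultaneous hypotheses, which rests on two extension theorems for measures and eight combinatorial lemmas.

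We keep the strategy of [8] and [11], which is to exhibit spaces that cannot be mapped into any small space, but we dispense with that construction. The point is that certainty with respect to a finitely additive measure need not be preserved under infinite intersections. Hence the plain sequence "tails," "tails, and both players are certain of it," and so on can decrease strictly for any prescribed ordinal number of steps. In Section 5 we write down a space in which it does (Lemma 3). Since type morphisms preserve the sequence, nonexistence follows at once (Theorem 2 and Corollary 1).

The example may be viewed as a transfinite version of the information structure in Rubinstein's electronic mail game [14]. The need for transfinite levels of mutual belief is known from the work of Heifetz [6, 7] on belief operators that are merely monotonic. What we add is their realization by explicit, introspective, finitely additive types, and the resulting proof of Meier's theorem. We know of no earlier proof of it along these lines.

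For the positive part (Theorem 1), the saving is more modest: we avoid the infinitary language of [11]. Instead, we take a quotient of the disjoint union of all small spaces. This is a standard way to obtain terminal coalgebras (Aczel and Mendler [1], Barr [2]), and the verification that the quotient is a type space parallels the corresponding step in [9] and [11].

The language is needed only to state two further results of [11], which we recover in Section 6. The universal space can be identified with the space of descriptions (Proposition 1), and no bound on the depth of expressions suffices to determine descriptions in all spaces (Theorem 3). Meier's beliefs on the sober-drunk space ([11], Theorem 2) are auxiliary to his results and are not reconstructed here. No result of [11] is used in our proofs.

**2. Preliminaries.** We work with the axiom of choice; see [10] for the set theory used. An ordinal is the set of all smaller ordinals, and $[\beta,\xi):=\{\gamma\mid\beta\le\gamma<\xi\}$. Regular cardinals are understood to be infinite. If $\kappa$ is regular, any fewer than $\kappa$ ordinals below $\kappa$ have an upper bound below $\kappa$. There are arbitrarily large regular cardinals.

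A *$\kappa$-field* is a field of sets that is closed under intersections of fewer than $\kappa$ members. An *$\infty$-field* is one that is closed under all intersections. A family of sets *separates points* if, for any two distinct points, some member contains exactly one of them. We write $\mathrm{Pow}(M)$ for the power set of $M$ and $\delta_m$ for the point mass at $m$. Throughout, a *probability* is a finitely additive probability measure.

REMARK 1. *For every ordinal $\xi>0$ there is a $\{0,1\}$-valued probability $\mu_\xi$ on $\mathrm{Pow}(\xi)$ such that $\mu_\xi([\beta,\xi))=1$ for all $\beta<\xi$.*

PROOF. The intervals $[\beta,\xi)$ are nonempty and nested, so they generate a filter on $\xi$. Every filter is contained in an ultrafilter ([10], Chapter 7). Let $\mu_\xi$ be the indicator function of such an ultrafilter. $\square$

**3. Type spaces.** The definitions in this section are those of [11]. Let $\kappa$ be a regular cardinal or $\infty$. Fix a nonempty set $I$ of players, a nonempty set $S$ of states of nature, and a $\kappa$-field $\Sigma_S$ on $S$ that separates points. For $\kappa=\infty$ this forces $\Sigma_S=\mathrm{Pow}(S)$.

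DEFINITION 1. A *$\kappa$-type space* is a tuple $\langle M,\Sigma,(T_i)_{i\in I},\theta\rangle$ with the following properties:

(a) $\Sigma$ is a $\kappa$-field on the nonempty set $M$, and $\theta:M\to S$ is measurable.

(b) $T_i(m)$ is a probability on $\Sigma$ for all $i\in I$ and $m\in M$, and for all $E\in\Sigma$ and $p\in[0,1]$,
$$B_i^p(E):=\{m\in M\mid T_i(m)(E)\ge p\}\in\Sigma .$$

(c) (Introspection.) $T_i(m)(A)=1$ whenever $A\in\Sigma$ contains $[T_i(m)]:=\{m'\mid T_i(m')=T_i(m)\}$.

A *$*$-type space* is such a tuple with $\Sigma=\mathrm{Pow}(M)$.

Condition (b) is the measurability of $T_i$ required in [11], tested on generators. Every $*$-type space is an $\infty$-type space, and every $\infty$-type space is a $\kappa$-type space for all regular $\kappa$. We denote a space by its set of states, and add superscripts where two spaces might be confused.

DEFINITION 2. A *type morphism* is a measurable map $f:M\to N$ such that, for all $m\in M$, $i\in I$ and $E\in\Sigma^N$,
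$$\theta^N(f(m))=\theta^M(m),\qquad T_i^N(f(m))(E)=T_i^M(m)(f^{-1}(E)).$$
A member $U$ of a class of type spaces is *weak-universal* if every space in the class has a type morphism to $U$. It is *universal* if, in addition, this morphism is always unique.

Compositions of type morphisms are type morphisms. Directly from the definition, a type morphism satisfies
$$f^{-1}\big((\theta^N)^{-1}(G)\big)=(\theta^M)^{-1}(G),\qquad f^{-1}(B_i^p(E))=B_i^p(f^{-1}(E))\tag{1}$$
for $G\in\Sigma_S$ and $E\in\Sigma^N$. These identities do not depend on conditions (b) and (c) being known for $N$ beyond the fact that the $T_i^N(n)$ are probabilities.

REMARK 2. *Let $M$ be a $\kappa$-type space, and let $f:M\to N$ satisfy the conditions of Definition 2, where $N$ is not assumed to be introspective. Then* (c) *holds in $N$ at every state $f(m)$.*

PROOF. The map $f$ sends $[T_i^M(m)]$ into $[T_i^N(f(m))]$. So if $A\in\Sigma^N$ contains the latter set, $f^{-1}(A)$ contains the former, and $T_i^N(f(m))(A)=T_i^M(m)(f^{-1}(A))=1$. $\square$

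**4. The universal $\kappa$-type space as a quotient.** In this section $\kappa$ is a regular cardinal. Put $\lambda:=2^{\max\{\kappa,|I|,|\Sigma_S|\}}$, so that $\lambda^\kappa=\lambda$ and $|I\times[0,1]|\le\lambda$.

DEFINITION 3. Let $M$ be a $\kappa$-type space. A $\kappa$-field $\mathcal A\subseteq\Sigma$ on $M$ is *closed* if it includes $\theta^{-1}(\Sigma_S)$ and is mapped into itself by every $B_i^p$. The intersection $\Sigma^\circ$ of all closed $\kappa$-fields is the least one. The space is *reduced* if $\Sigma^\circ=\Sigma$ and $\Sigma$ separates points.

This is a version of the familiar conditions of nonredundancy and strong measurability; compare [12] and [3].

LEMMA 1. *If $N$ is reduced, any two type morphisms $f,g:M\to N$ are equal.*

PROOF. The family $\{E\in\Sigma^N\mid f^{-1}(E)=g^{-1}(E)\}$ is a $\kappa$-field, and it is closed by (1). Hence it is all of $\Sigma^N$. Since $\Sigma^N$ separates points, $f=g$. $\square$

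LEMMA 2. *Every $\kappa$-type space $M$ has a type morphism to a reduced $\kappa$-type space with at most $2^\lambda$ states.*

PROOF. Identify two states if they belong to the same members of $\Sigma^\circ$, and let $q:M\to\overline M$ be the quotient map. The $\kappa$-field $\overline\Sigma:=\{F\subseteq\overline M\mid q^{-1}(F)\in\Sigma^\circ\}$ separates points, and $q^{-1}$ maps it bijectively onto $\Sigma^\circ$.

Identified states have the same state of nature, because $\Sigma_S$ separates points. They also assign the same probability to each $E\in\Sigma^\circ$, because they belong to the same sets $B_i^p(E)$. We can therefore define
$$\overline\theta(q(m)):=\theta(m),\qquad \overline T_i(q(m))(F):=T_i(m)(q^{-1}(F)).$$
Then $q$ satisfies (1). As $\Sigma^\circ$ is closed, this gives (a) and (b) for $\overline M$, and Remark 2 gives (c). If $\mathcal A\subseteq\overline\Sigma$ is closed, then so is $q^{-1}(\mathcal A)\subseteq\Sigma^\circ$, by (1). Hence $q^{-1}(\mathcal A)=\Sigma^\circ$ and $\mathcal A=\overline\Sigma$. Thus $\overline M$ is reduced.

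Since $|\overline M|\le2^{|\Sigma^\circ|}$, it remains to see that $|\Sigma^\circ|\le\lambda$. Start with $\theta^{-1}(\Sigma_S)$. At each stage $\alpha<\kappa$, adjoin the complements, the images under the $B_i^p$, and the intersections of fewer than $\kappa$ of the sets obtained so far. By the choice of $\lambda$, there are never more than $\lambda$ sets. By the regularity of $\kappa$, the union of all stages is a closed $\kappa$-field, so it includes $\Sigma^\circ$. $\square$

THEOREM 1. *For every regular cardinal $\kappa$ there is a universal $\kappa$-type space on $S$ for player set $I$. It can be chosen to be reduced.*

PROOF. The $\kappa$-type spaces whose states are ordinals below $2^\lambda$ form a set $\{M_k\mid k\in K\}$. This set is nonempty, since it contains spaces with one state. Let $N$ be the disjoint union of the $M_k$. Call $E\subseteq N$ an event if $E\cap M_k\in\Sigma^{M_k}$ for every $k$, and for $m\in M_k$ put
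$$\theta^N(m):=\theta^{M_k}(m),\qquad T_i^N(m)(E):=T_i^{M_k}(m)(E\cap M_k).$$
Conditions (a) and (b) hold because they hold on each $M_k$, and (c) follows from Remark 2 applied to the inclusions. So $N$ is a $\kappa$-type space and the inclusions are type morphisms. By Lemma 2, there is a type morphism from $N$ to a reduced space $\Omega$.

Now let $M$ be any $\kappa$-type space. By Lemma 2 and a renaming of states, $M$ has a type morphism to some $M_k$. The composition $M\to M_k\to N\to\Omega$ is a type morphism, and by Lemma 1 it is the only one from $M$ to $\Omega$. $\square$

**5. Spaces of arbitrary complexity.** In this section, suppose that $|I|\ge2$ and $|S|\ge2$, and let $\kappa$ be regular. Fix distinct players $a,b$, distinct states of nature $h,t$, and a set $G\in\Sigma_S$ with $t\in G$ and $h\notin G$.

DEFINITION 4. In a $\kappa$-type space $M$, define recursively, for $\alpha<\kappa$, the events
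$$C_\alpha^M:=\theta^{-1}(G)\cap\bigcap_{\beta<\alpha}\big(B_a^1(C_\beta^M)\cap B_b^1(C_\beta^M)\big).$$

By (1) and induction on $\alpha$, every type morphism $f:M\to N$ satisfies
$$f^{-1}(C_\alpha^N)=C_\alpha^M.\tag{2}$$

We now define the example. Each of the players $a$ and $b$ has a *level*, which is an ordinal. A player of level $0$ is certain of $h$. A player of level $\xi>0$ is certain of $t$, and believes that the other's level is distributed according to the probability $\mu_\xi$ of Remark 1.

DEFINITION 5. Let $V^\kappa:=\{h,t\}\times\kappa\times\kappa$, with all subsets as events. For $v=(s,v_a,v_b)$ put $\theta(v):=s$. For $i\in\{a,b\}$ put $T_i(v):=\delta_{(h,0,0)}$ if $v_i=0$, and otherwise
$$T_a(v)(E):=\mu_{v_a}(\{\gamma<v_a\mid(t,v_a,\gamma)\in E\}),$$
$$T_b(v)(E):=\mu_{v_b}(\{\gamma<v_b\mid(t,\gamma,v_b)\in E\}).$$
For every other player $i$, put $T_i:=T_b$.

For $i\in\{a,b\}$, the probability $T_i(v)$ depends only on $v_i$ and assigns $1$ to $\{u\mid u_i=v_i\}$. So introspection holds for all players, and $V^\kappa$ is a $*$-type space. Put
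$$Q_\alpha:=\{t\}\times[\alpha,\kappa)\times[\alpha,\kappa).$$

LEMMA 3. *In $V^\kappa$ we have $C_\alpha=Q_\alpha$ for all $\alpha<\kappa$.*

PROOF. For $i\in\{a,b\}$ and $\beta<\kappa$, we claim that
$$B_i^1(Q_\beta)=\{v\mid v_i>\beta\}.\tag{3}$$
If $v_i=0$, player $i$ is certain of $h$, so $T_i(v)(Q_\beta)=0$. If $0<v_i\le\beta$, he is certain that the other's level is below $\beta$, so again $T_i(v)(Q_\beta)=0$. If $v_i>\beta$, then $T_i(v)(Q_\beta)=\mu_{v_i}([\beta,v_i))=1$. This proves (3).

Suppose now that $C_\beta=Q_\beta$ for all $\beta<\alpha$. By (3), $C_\alpha$ consists of the states $(t,v_a,v_b)$ in which both levels exceed every $\beta<\alpha$. This set is $Q_\alpha$. $\square$

THEOREM 2. *Let $|I|\ge2$ and $|S|\ge2$. For every $\infty$-type space $U$ there is a $*$-type space, with $\{0,1\}$-valued beliefs, that has no type morphism to $U$.*

PROOF. Choose a regular cardinal $\kappa>|U|$, regard $U$ as a $\kappa$-type space, and suppose that $f:V^\kappa\to U$ is a type morphism. For $\beta<\alpha<\kappa$, Lemma 3 and (2) give
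$$f(t,\alpha,\alpha)\in C_\alpha^U,\qquad f(t,\beta,\beta)\notin C_\alpha^U.$$
Thus $\alpha\mapsto f(t,\alpha,\alpha)$ is an injection of $\kappa$ into $U$, a contradiction. $\square$

Since every $*$-type space is an $\infty$-type space, we obtain Theorem 4 and Corollary 1 of [11].

COROLLARY 1. *If $|I|\ge2$ and $|S|\ge2$, then neither the $\infty$-type spaces nor the $*$-type spaces on $S$ for player set $I$ have a weak-universal member. In particular, neither class has a universal member.*

**6. Expressions and their depth.** The main theorem is now proved. We finish by deriving the two statements of [11] that refer to its language. Let $\kappa$ be regular.

DEFINITION 6. The *$\kappa$-expressions* are generated from the members of $\Sigma_S$ by negation, by the symbols $B_i^p$, and by conjunction of nonempty sets of fewer than $\kappa$ expressions. In a $\kappa$-type space $M$, an expression $\varphi$ defines an event $\varphi^M$: read $E\in\Sigma_S$ as $\theta^{-1}(E)$, negation as complement, conjunction as intersection, and $B_i^p$ as in Definition 1. The *$\kappa$-description* of $m\in M$ is $D^M(m):=\{\varphi\mid m\in\varphi^M\}$.

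The *depth* $\mathrm{dp}(\varphi)$ is $0$ for members of $\Sigma_S$. It is unchanged by negation and increased by $1$ by $B_i^p$. The depth of a conjunction is the supremum of the depths of its terms.

Let $\Omega^\kappa$ be the set of all $\kappa$-descriptions of states of $\kappa$-type spaces, and put $[\varphi]:=\{\omega\in\Omega^\kappa\mid\varphi\in\omega\}$.

PROPOSITION 1. *The set $\Omega^\kappa$ carries a universal $\kappa$-type space whose events are the sets $[\varphi]$. The type morphism from a space $M$ to it is $D^M$.*

PROOF. By (1) and induction on $\varphi$, every type morphism $f:M\to N$ satisfies $f^{-1}(\varphi^N)=\varphi^M$, that is, $D^N\circ f=D^M$. Let $\Omega$ be the reduced universal space of Theorem 1. Since every space has a type morphism to $\Omega$, the map $D^\Omega$ is onto $\Omega^\kappa$.

The sets $\varphi^\Omega$ form a closed $\kappa$-field, so they are all the events of $\Omega$, and they separate points. Hence $D^\Omega$ is a bijection, and it carries $\varphi^\Omega$ to $[\varphi]$. Transport the structure of $\Omega$ along this bijection. The type morphism $f:M\to\Omega$ then becomes $D^\Omega\circ f=D^M$. $\square$

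The requirement that every $D^M$ be a type morphism determines $\theta$ and the $T_i$ on $\Omega^\kappa$. So this is exactly the space of [11], Theorem 1. The next result is Theorem 3 of [11], with $V^\kappa$ in place of the sober-drunk space; both have cardinality $\kappa$.

THEOREM 3. *Let $|I|\ge2$, $|S|\ge2$ and $\alpha<\kappa$. The states $(t,\alpha,\alpha)$ and $(t,\alpha+1,\alpha+1)$ of the $*$-type space $V^\kappa$ satisfy the same $\kappa$-expressions of depth at most $\alpha$, and they differ on a $\kappa$-expression of depth $\alpha+1$.*

PROOF. For $\xi<\kappa$, let $\chi_\xi$ be the conjunction of $G$ and all $B_i^1(\chi_\beta)$ with $i\in\{a,b\}$ and $\beta<\xi$. By induction, $\chi_\xi$ has depth $\xi$ and defines $C_\xi$. By Lemma 3, $\chi_{\alpha+1}$ holds in the second state and fails in the first.

Both states lie in $Q_\alpha$. It therefore suffices to show that the truth value of $\varphi$ is constant on $Q_\xi$ whenever $\mathrm{dp}(\varphi)\le\xi<\kappa$. We use induction on $\varphi$, for all $\xi$ simultaneously. For $\varphi\in\Sigma_S$ the assertion holds because $\theta=t$ on $Q_\xi$. Negations and conjunctions are immediate.

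Let $\varphi=B_i^p(\psi)$ and $\beta:=\mathrm{dp}(\psi)<\xi$. By the induction hypothesis, $\psi$ is either true throughout $Q_\beta$ or false throughout $Q_\beta$. Since $T_i$ is $T_a$ or $T_b$, (3) gives $T_i(v)(Q_\beta)=1$ for every $v\in Q_\xi$. So the probability that $i$ assigns to $\psi$ is either $1$ throughout $Q_\xi$ or $0$ throughout $Q_\xi$. In both cases the truth value of $\varphi$ is constant on $Q_\xi$. $\square$

If $\kappa'<\kappa$ is regular, every $\kappa'$-expression has depth less than $\kappa'$. Taking $\alpha=\kappa'$ in Theorem 3 thus shows that $\kappa'$-descriptions do not determine $\kappa$-descriptions.
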